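# A short proof of the existence theorem for doubly periodic non-Abelian Chern–Simons–Higgs vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lin and Yang proved that the relativistic Chern–Simons–Higgs vortex system of any simple Lie algebra has a doubly periodic solution when the coupling constant is large. Their proof resolves a system of quadratic integral constraints by degree theory and then studies a reduced functional. We give a short proof of the whole theorem in which these constraints are never solved. We minimize the action over the fields of small potential energy. The action is coercive there by Poincaré's inequality, and one comparison shows both that the minimizer solves the equations and that it tends to the vacuum. The proof also needs weaker hypotheses on the coupling matrix.

## 1. Introduction

### The theorem

Let $\Omega$ be a flat two-dimensional torus, that is, a doubly periodic domain. Let $K$ be a real $n\times n$ matrix, and let $p_{ij}\in\Omega$ ($1\le i\le n$, $1\le j\le N_i$) be points, not necessarily distinct. For $\lambda>0$ consider the system

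$$
\Delta u_i=\lambda\Big(\sum_{j,k=1}^nK_{kj}K_{ji}e^{u_j}e^{u_k}-\sum_{j=1}^nK_{ji}e^{u_j}\Big)+4\pi\sum_{j=1}^{N_i}\delta_{p_{ij}},\qquad i=1,\dots,n. \tag{1}
$$

A *solution* is a map $u\in L^1(\Omega;\mathbb R^n)$, with each $e^{u_i}\in L^2(\Omega)$, that satisfies (1) in the sense of distributions. It is *classical* if each $u_i$ is smooth away from the points $p_{ij}$, and $u_i-2m\ln|x-p|$ is smooth near each point $p$ that occurs $m$ times among $p_{i1},\dots,p_{iN_i}$.

Write $\mathbf 1=(1,\dots,1)^T$ and $N=(N_1,\dots,N_n)^T$. We assume:

> **(H)** $K^T=PS$, where $P=\operatorname{diag}(P_1,\dots,P_n)$ with all $P_i>0$ and $S$ is symmetric and positive definite. Moreover, all entries $R_i$ of the vector $R=(K^T)^{-1}\mathbf 1$ are positive.

**Theorem.** *Assume* (H).

**(i)** *If (1) has a solution, then*
$$
\lambda>\lambda_0:=\frac{16\pi}{|\Omega|}\,\frac{\sum_{i,j}P_i^{-1}(K^{-1})_{ji}N_j}{\sum_{i,j}P_i^{-1}(K^{-1})_{ji}} .
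$$

**(ii)** *There is $\lambda_1>\max\{\lambda_0,0\}$ such that (1) has a classical solution $u^\lambda$ for every $\lambda>\lambda_1$.*

**(iii)** *For each $i$, these solutions satisfy $\int_\Omega(e^{u_i^\lambda}-R_i)^2\,dx\to0$ as $\lambda\to\infty$.*

**(iv)** *For each $i$, they satisfy*
$$
\int_\Omega\Big(\sum_jK_{ji}e^{u_j^\lambda}-\sum_{j,k}K_{kj}K_{ji}e^{u_j^\lambda}e^{u_k^\lambda}\Big)dx=\frac{4\pi N_i}{\lambda}.
$$

This contains Theorem 1 of Han, Lin and Yang [3]. They assume the same factorization $K^T=PS$. They also require that the off-diagonal entries of $S$ be nonpositive and that all entries of $S^{-1}$ be positive. Since $R=S^{-1}P^{-1}\mathbf 1$, their hypotheses imply (H). By a result of Lusztig and Tits [8], their hypotheses hold for the Cartan matrix of every simple Lie algebra.

### Previous work

For $n=1$, existence is due to Caffarelli and Yang [1], and Tarantello [11] found a second solution. Nolasco and Tarantello [9] treated $SU(3)$, Han and Tarantello [4] more general $2\times2$ matrices, and Han and Yang [6] the groups $SU(n+1)$. The general theorem is that of [3]. The planar problem had been solved earlier by Yang [13], using direct minimization.

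The proof in [3] extends the constrained minimization method of [1, 9]. One writes the regular part of $u$ as $w+c$, where $w$ has mean zero and $c\in\mathbb R^n$. Integrating the system gives $n$ coupled quadratic equations for the numbers $e^{c_i}$. The proof then has four stages.

1. Restrict $w$ by $n$ discriminant inequalities, and solve for $c=c(w)$ using a priori estimates and the Brouwer degree.
2. Prove that the reduced functional of $w$ is coercive, using an interpolation inequality and the Moser–Trudinger inequality.
3. Estimate the reduced functional on the boundary of the admissible set.
4. Compare this estimate with test functions built from Tarantello's solutions of the scalar equation, using their asymptotics.

Han and Tarantello [5] later gave another resolution of the constraints for $SU(n+1)$, again by degree theory, including uniqueness and smooth dependence of $c(w)$. Hu [7] carried the method over to graphs. I know of no earlier proof of the general theorem that avoids this reduction.

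### What is new

The contribution of this note is the proof in Section 3. We keep the original action and impose a single inequality, independent of $\lambda$: the potential energy is at most $\delta$. Stages 1 and 3 disappear, stage 2 becomes an application of Poincaré's inequality, and stage 4 needs only an explicit function. No result about vortex equations is used, even for $n=1$.

The sign conditions on the entries of $S$ and $S^{-1}$ are no longer needed. For example, $K=\mathrm{Id}+\mathbf 1\mathbf 1^T$ satisfies (H) but violates both conditions when $n\ge2$. Section 4, which is not needed for the Theorem, adds a rate in (iii) and shows that $\lambda_1$ can be chosen independently of the positions of the vortices.

The variational formulation and the short computations for (i) and (iv) are those of [3], and we repeat them for completeness. The idea of finding local minima of $\Phi+\lambda\Psi$ inside a sublevel set of $\Psi$ is familiar from Ricceri's variational principle [10]. We do not invoke that principle, whose usual form requires $\Psi$ to be coercive, which our potential energy is not. Coercivity comes instead from the classical observation that Poincaré's inequality controls a function once it is controlled on half of the domain.

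Besides Poincaré's inequality, Rellich's theorem and linear elliptic regularity [2], we use two standard facts.

* **Green function.** There is $\Gamma\in L^1(\Omega)$ with $\Delta\Gamma=4\pi\delta_0-4\pi/|\Omega|$. It is smooth away from $0$, and $\Gamma-2\ln|x|$ is smooth near $0$.
* **Exponential integrability** [12]. If $f\in H^1(\Omega)$, then $e^{f}\in L^q(\Omega)$ for all $q<\infty$. This is needed only for the regularity of the solution.

## 2. Reformulation, and proof of (i) and (iv)

For $t\in\mathbb R^n$ write $e^t=(e^{t_1},\dots,e^{t_n})^T$. Set

$$
A=(PSP)^{-1},\qquad b=\frac{4\pi}{|\Omega|}AN,\qquad W(t)=\tfrac12\,(e^t-R)\cdot S(e^t-R).
$$

The matrix $A$ is symmetric and positive definite. The gradient of $W$ is $W'(t)=\operatorname{diag}(e^t)\,S(e^t-R)$. If $\sigma>0$ is the least eigenvalue of $S$, then

$$
W(t)\ge\tfrac\sigma2\,|e^t-R|^2. \tag{2}
$$

Since $K^TR=\mathbf 1$ and diagonal matrices commute, the bracket in (1) is the $i$-th entry of

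$$
K^T\operatorname{diag}(e^u)\,(K^Te^u-\mathbf 1)=PS\operatorname{diag}(e^u)\,PS\,(e^u-R)=A^{-1}W'(u).
$$

Put $u_i^0=\sum_j\Gamma(\cdot-p_{ij})$ and $h_i=e^{u_i^0}$. Then $u_i^0\in L^1(\Omega)$, and $h_i$ is smooth, nonnegative, and zero only at the points $p_{ij}$. With $u=u^0+v$, the system (1) is equivalent to

$$
A\Delta v=\lambda W'(u^0+v)+b. \tag{3}
$$

**Proof of (iv).** Integrate (1) over $\Omega$. This gives (iv) for every solution. ∎

**Proof of (i).** If $N=0$, then $\lambda_0=0<\lambda$. So let $N\neq0$. We have $A_{ij}=P_i^{-1}(K^{-1})_{ji}$ and $R=S^{-1}P^{-1}\mathbf 1$, whence

$$
\lambda_0=\frac{16\pi}{|\Omega|}\,\frac{\mathbf 1\cdot AN}{\mathbf 1\cdot A\mathbf 1},\qquad R\cdot SR=\mathbf 1\cdot A\mathbf 1>0 .
$$

Summing the equations (3) and integrating gives $\lambda\int_\Omega e^u\cdot S(e^u-R)\,dx=-4\pi\,\mathbf 1\cdot AN$. Completing the square, we obtain

$$
\int_\Omega\big(e^u-\tfrac12R\big)\cdot S\big(e^u-\tfrac12R\big)\,dx=\frac{|\Omega|}{4}\,(\mathbf 1\cdot A\mathbf 1)\Big(1-\frac{\lambda_0}{\lambda}\Big).
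$$

Since $\Delta u$ contains a Dirac mass, $u$ is not constant. So the left side is positive, and $\lambda>\lambda_0$. ∎

## 3. Proof of (ii) and (iii)

For $v\in H^1=H^1(\Omega;\mathbb R^n)$ define

$$
E(v)=\int_\Omega\Big(\tfrac12\nabla v\cdot A\nabla v+b\cdot v\Big)dx,\qquad V(v)=\int_\Omega W(u^0+v)\,dx\ \ge 0,
$$

where $\nabla v\cdot A\nabla\varphi$ means $\sum_{\alpha=1}^2\partial_\alpha v\cdot A\,\partial_\alpha\varphi$. Neither functional depends on $\lambda$. Equation (3) is the Euler–Lagrange equation of the action $E+\lambda V$. The action is unbounded below when $N\ne0$, so we minimize it on a set where $V$ is small.

**Step 1. There are constants $\delta,c,C>0$ such that**

$$
E(v)\ge c\,\|v\|_{H^1}^2-C\qquad\text{for all } v\in B:=\{v\in H^1: V(v)\le\delta\}. \tag{4}
$$

Let $\eta=\frac\sigma8\min_iR_i^2$ and $\delta=\eta|\Omega|/2$. If $W(t)\le\eta$, then (2) gives $R_i/2\le e^{t_i}\le 3R_i/2$ for all $i$. Hence $|t|\le L$ for a constant $L$ depending only on $R$.

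Let $v\in B$, and let $\bar v$ be its mean over $\Omega$. By Chebyshev's inequality, the set $G=\{W(u^0+v)\le\eta\}$ has measure at least $|\Omega|/2$. On $G$ we have $|u^0+v|\le L$, and so $|\bar v|\le L+|u^0|+|v-\bar v|$. Averaging over $G$ gives

$$
|\bar v|\le L+\frac2{|\Omega|}\Big(\|u^0\|_{L^1}+\|v-\bar v\|_{L^1}\Big).
$$

Poincaré's inequality now yields $\|v\|_{H^1}^2\le C_1(1+\|\nabla v\|_{L^2}^2)$, with $C_1$ independent of $v\in B$. If $a>0$ is the least eigenvalue of $A$, it follows that

$$
E(v)\ge\frac a2\Big(\frac{\|v\|_{H^1}^2}{C_1}-1\Big)-|b|\,|\Omega|^{1/2}\|v\|_{H^1},
$$

which implies (4).

**Step 2. The set $B$ is nonempty and $\inf_BV=0$.**

For $\varepsilon>0$ take the smooth functions $w_i^\varepsilon=\ln R_i-\ln(h_i+\varepsilon)$. Then

$$
e^{u_i^0+w_i^\varepsilon}=R_i\,\frac{h_i}{h_i+\varepsilon}
$$

lies in $[0,R_i]$ and tends to $R_i$ almost everywhere as $\varepsilon\to0$. By dominated convergence, $V(w^\varepsilon)\to0$.

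**Step 3. For each $\lambda>0$ the action has a minimizer $v^\lambda$ on $B$, and $V(v^\lambda)\to0$ as $\lambda\to\infty$.**

By (4), the action is bounded below on $B$ and a minimizing sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and almost everywhere to some $v^\lambda$. Along this subsequence, $E$ is lower semicontinuous because it is convex and continuous, and $V$ is lower semicontinuous by Fatou's lemma. Hence $v^\lambda$ belongs to $B$ and minimizes $E+\lambda V$ there.

For every $w\in B$, (4) and minimality give

$$
-C+\lambda V(v^\lambda)\le E(v^\lambda)+\lambda V(v^\lambda)\le E(w)+\lambda V(w).
$$

Therefore

$$
V(v^\lambda)\le V(w)+\frac{E(w)+C}{\lambda}. \tag{5}
$$

Let $\lambda\to\infty$ with $w$ fixed, and then take the infimum over $w\in B$. By Step 2, $V(v^\lambda)\to0$.

**Step 4. For large $\lambda$ the minimizer solves (3).**

Choose $\lambda_1>\max\{\lambda_0,0\}$ such that $V(v^\lambda)<\delta$ for all $\lambda>\lambda_1$. Fix such a $\lambda$, put $u^\lambda=u^0+v^\lambda$, and let $\varphi\in C^\infty(\Omega;\mathbb R^n)$. For $|s|\le1$ we have

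$$
|W'(u^\lambda+s\varphi)\cdot\varphi|\le C_\varphi\big(1+|e^{u^\lambda}|^2\big),
$$

and the right side is integrable by (2). So $s\mapsto V(v^\lambda+s\varphi)$ can be differentiated under the integral sign. In particular it is continuous, so $v^\lambda+s\varphi\in B$ for small $|s|$. By minimality, the derivative of the action at $s=0$ vanishes:

$$
\int_\Omega\Big(\nabla v^\lambda\cdot A\nabla\varphi+\big(\lambda W'(u^\lambda)+b\big)\cdot\varphi\Big)dx=0 .
$$

Thus $v^\lambda$ is a weak solution of (3).

The right side of (3) is a polynomial in the functions $h_ie^{v_i^\lambda}$, so it lies in $L^2$ by exponential integrability. Hence $v^\lambda\in H^2\subset C^{0,1/2}$. Since the $h_i$ are smooth, repeated use of Schauder regularity shows that $v^\lambda$ is smooth. So $u^\lambda$ is a classical solution of (1), which proves (ii).

Finally, (2) and Step 3 give

$$
\sum_{i=1}^n\int_\Omega\big(e^{u_i^\lambda}-R_i\big)^2dx\le\frac2\sigma\,V(v^\lambda)\longrightarrow0\qquad(\lambda\to\infty). \tag{6}
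$$

This is (iii), and the Theorem is proved. ∎

## 4. A quantitative complement

A slightly different test function in (5) gives a refinement that is not stated in [3].

**Proposition.** *One can choose $\lambda_1$ in the Theorem, and a constant $C_2$, both depending only on $\Omega$, $P$, $S$ and $N$, such that*

$$
\sum_{i=1}^n\int_\Omega\big(e^{u_i^\lambda}-R_i\big)^2dx\le C_2\,\frac{\ln\lambda}{\lambda}\qquad\text{for all }\lambda>\lambda_1 .
$$

**Proof.** Write $X\lesssim Y$ if $X\le C'Y$ with $C'$ depending only on $\Omega,P,S,N$. Since $\|u^0\|_{L^1}\le\|\Gamma\|_{L^1}\sum_iN_i$, the constants in Step 1 can be chosen to depend only on these data.

Let $g=e^\Gamma$, and let $d(x)$ be the distance from $x$ to $0$ in $\Omega$. The function $g$ is smooth and positive away from $0$. Near $0$ it equals $|x|^2$ times a smooth positive function. Hence $d^2\lesssim g$ and $|\nabla g|^2\lesssim g$.

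For $\lambda\ge2$ put $\varepsilon=1/\lambda$, $g_{ij}=g(\cdot-p_{ij})$, and

$$
w_i=\ln R_i-\sum_{j=1}^{N_i}\ln(g_{ij}+\varepsilon).
$$

Then

$$
0\le1-\frac{e^{u_i^0+w_i}}{R_i}=1-\prod_j\Big(1-\frac{\varepsilon}{g_{ij}+\varepsilon}\Big)\le\sum_j\frac{\varepsilon}{g_{ij}+\varepsilon}.
$$

By translation invariance and integration in polar coordinates,

$$
V(w)\lesssim\int_\Omega\frac{\varepsilon^2\,dx}{(d^2+\varepsilon)^2}\lesssim\frac1\lambda,
\qquad
\|\nabla w\|_{L^2}^2\lesssim\int_\Omega\frac{dx}{d^2+\varepsilon}\lesssim\ln\lambda .
$$

Also $\|w\|_{L^\infty}\lesssim\ln\lambda$, so $E(w)\lesssim\ln\lambda$.

Thus $w\in B$ once $\lambda$ exceeds a threshold depending only on $\Omega,P,S,N$, and (5) then gives $V(v^\lambda)\lesssim(\ln\lambda)/\lambda$. In particular $V(v^\lambda)<\delta$ beyond a threshold depending only on the same data, which is all that Step 4 requires. The stated estimate follows from (6). ∎
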